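# The Error Tolerance of Local MCMC Samplers in High Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sampler for $n$ coordinates is often run with a small error $\epsilon$ in each local computation. We ask how large $\epsilon$ may be before rapid mixing is lost. If all updates use one approximate target, the tolerance does not depend on $n$: on any product space, the spectral gap of the Gibbs sampler, minimized over conditionings, is 1-Lipschitz in a local norm on the log-density. If the updates are approximated separately, there is no dimension-free tolerance. For rapidly mixing local samplers on bounded-degree graphs, we show that the approximate chain mixes in time $C\exp(C\epsilon^{2+\delta}n)\log n$ for some $\delta>0$. Conversely, for every $\eta>0$ there are such samplers, with uniform target, whose approximations need time $c\exp(c\epsilon^{2+\eta}n)$. Thus local errors may always exceed $n^{-1/2}$ by some power of $n$, but no fixed power works for all samplers.

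## 1 Introduction

Gibbs and Metropolis–Hastings samplers for large models change one coordinate at a time, using only a few factors of the target density. Expensive factors are commonly replaced by numerical, subsampled or Monte Carlo approximations. One then needs to know whether the new chain still converges quickly, and to what.

Suppose that each update has relative error $\epsilon$. The theory of Negrea and Rosenthal [19] preserves the convergence rate when $\epsilon$ is small compared with the spectral gap. For single-coordinate updates, this requires $\epsilon=O(1/n)$. Recent work shows that the stationary distribution remains accurate when $\epsilon=o(n^{-1/2})$ [14, 15]. Since the errors are local, one might hope that a small constant $\epsilon$ suffices for rapid mixing. We show that this is true for one kind of approximation and false for another.

### 1.1 Approximate Targets and Approximate Updates

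An *approximate target* is a single surrogate distribution used in every update, so the chain remains reversible. We prove that such approximations have a dimension-free tolerance. For the spectral gap, no assumption on the state space or the dependence graph is needed.

With *approximate updates*, each transition rate carries its own error, and reversibility is usually lost. Noisy Metropolis–Hastings and separately fitted conditionals are examples. Here the logarithm of the worst-case slowdown is linear in $n$, and we bound its coefficient by powers of $\epsilon$.

Our slow examples involve only a target and one local surrogate for it. The sampler mixes in time $O(\log n)$ if it uses the surrogate in all of its updates, or in none. It needs exponential time if it uses the surrogate in a particular subset of them.

### 1.2 Outline of the Paper

Section 2 discusses earlier work. Section 3 states the main results: Theorem 3.3 for approximate targets, Theorem 3.4 for approximate updates, and the lower bound, Theorem 3.5. Section 4 applies them to specific algorithms. The appendices contain the proofs.

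## 2 Related Work

Negrea and Rosenthal [19] assume that the exact kernel is reversible and that the error has $L_2(\pi)$ operator norm below the spectral gap. They show that the gap decreases by at most this norm, and they bound the bias. Theorem 3.3 has the same form, with a local norm in place of the operator norm. Rudolf and Schweizer [20] instead assume Wasserstein ergodicity. The survey [21] describes further general bounds.

Lin, Liu and Smith [14] treat graphical models with decay of correlations. Lin, Smith and Zhao [15] assume entropy factorization, and bound the squared Hellinger bias by $C\epsilon^2n$ for both approximate targets and approximate updates. These results concern the stationary distribution. Our main concern is the mixing time, including the range in which that bias bound is uninformative.

Holley and Stroock [13] preserve functional inequalities under a change of log-density, with a loss exponential in its total oscillation. This allows an error of order $1/n$ per factor. Dimension-free stability is classical under Dobrushin's condition and, for approximate targets on lattices, under the Dobrushin–Shlosman condition (see [23]).

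Crawford and De Roeck [9] prove stability under non-reversible perturbations for the ferromagnetic Ising model on $\mathbb Z^d$, using monotonicity. Montañà-López et al. [17] give stability criteria and counterexamples for quantum Markov dynamics. Our counterexamples are classical reversible chains with uniformly positive rates and a uniform log-Sobolev constant.

The proofs use several ideas from elsewhere.

- Writing an infinitesimal tilt as a mixture of conditionings comes from localization schemes and field dynamics [7, 6]. The resulting differential inequality is related to the trickle-down arguments of [1, 5].
- Proposition A.2 adapts the usual proofs of Rényi decay [24] and reverse hypercontractivity [18] to a nearly stationary reference measure, in the spirit of Yau's method [25].
- The reference measure in Theorem 3.4 is a time-truncated McLennan ensemble [16].
- Concentrating a weak bias by reversible operations is the principle of algorithmic cooling [22, 4], which is combined with noise in [2]. We need to realize it with detailed balance and with constants independent of the bias.

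## 3 Perturbation Bounds

### 3.1 Definitions and Notation

Let $\mathcal X=\prod_{i=1}^n\mathcal X_i$ be a product of measurable spaces. Write $x_S=(x_i)_{i\in S}$ and $-i=[n]\setminus\{i\}$. For a probability measure $\mu$, let $\operatorname{Ent}_\mu f=\mu(f\log f)-\mu(f)\log\mu(f)$. For a finite measure $\mu$ and bounded measurable $f$, put
$$
\mathcal V_S^\mu(f)=\int \operatorname{Var}_\mu(f\mid x_S)\,d\mu,
\qquad
\mathcal H_S^\mu(f)=\int \operatorname{Ent}_\mu(f\mid x_S)\,d\mu\quad(f\ge0).
$$

**Definition 3.1 (Hereditary constants).** Let $\gamma(\mu)$ and $\alpha(\mu)$ be the largest numbers in $[0,1]$ such that, for all $S$ and $f$,
$$
\gamma(\mu)\,\mathcal V_S^\mu(f)\le\sum_{i\notin S}\mathcal V_{-i}^\mu(f),
\qquad
\alpha(\mu)\,\mathcal H_S^\mu(f)\le\sum_{i\notin S}\mathcal H_{-i}^\mu(f).
$$

Thus $\gamma(\pi)$ is the spectral gap of the Gibbs sampler that updates each coordinate at rate one, minimized over conditionings on subsets of coordinates. In particular, the discrete random-scan Gibbs sampler is $L_2(\pi)$-geometrically ergodic with factor $1-\gamma(\pi)/n$. Linearization gives $\alpha\le\gamma$. Both constants equal one for product measures.

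**Definition 3.2 (Potentials).** A *potential* is a finite sum $U=\sum_aU_a$, where $U_a$ is a bounded measurable function of $x_{S_a}$ and $S_a\neq\emptyset$. Set
$$
\|U\|_p=\max_i\sum_{a:\,i\in S_a}|S_a|^p\operatorname{osc}(U_a)\quad(p=1,2),
\qquad d\pi^U\propto e^U\,d\pi .
$$

We write $D_2(\mu\|\nu)=\log\nu\big((d\mu/d\nu)^2\big)$. The mixing time $t_{\rm mix}$ is the worst-case time to reach total variation distance $1/4$ from the chain's own stationary distribution. Time is continuous, and one unit corresponds to order $n$ updates.

### 3.2 Assumptions

The results on approximate updates use $\mathcal X=\{0,1\}^n$ with $n\ge2$. Let $x^i$ be $x$ with bit $i$ flipped, and let $\nabla_if(x)=f(x^i)-f(x)$. Fix a graph on $[n]$ of maximum degree at most $\Delta$, and let $N_i$ consist of $i$ and its neighbours.

The exact sampler has generator $L=\sum_ic_i\nabla_i$. It belongs to the class $\mathcal C(\Delta,b)$ if:

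- it is reversible with respect to $\pi$;
- each $c_i(x)$ lies in $[b,1/b]$ and depends only on $x_{N_i}$;
- $\alpha(\pi)\ge b$.

These samplers mix in time $O(\log n)$. The last condition holds, for example, for spectrally independent spin systems with bounded degrees and bounded marginals [8].

An *$\epsilon$-approximation*, where $0<\epsilon\le1/2$, has generator
$$
L_\epsilon=\sum_ic_i(1+e_i)\nabla_i,\qquad |e_i(x)|\le\epsilon .
$$
It is *local* if $e_i$ depends only on $x_{N_i}$. Its stationary distribution is denoted by $\pi_\epsilon$.

### 3.3 Convergence Rates and Stationary Distributions

**Theorem 3.3 (Dimension-free stability under approximation of the target).** *Let $\pi$ be any probability measure on a product space, and let $U$ be a potential.*

*(i) We have $|\gamma(\pi^U)-\gamma(\pi)|\le\|U\|_1$.*

*(ii) Suppose that the $\mathcal X_i$ are finite, that all probabilities $\pi(x_i\mid x_{-i})$ are at least $b$, and that $\|U\|_1\le\gamma(\pi)/2$. Then*
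$$
\alpha(\pi^U)\ge\alpha(\pi)\exp\Big(-\frac{64\log(e/b)\,\|U\|_2}{\gamma(\pi)}\Big).
$$

Appendix A.1 contains the proof. For approximate updates, we construct a surrogate target that is almost stationary for the approximate chain, and apply Theorem 3.3 to it.

**Theorem 3.4 (Mixing with approximate updates).** *There are $C,\delta>0$, depending only on $\Delta$ and $b$, such that every local $\epsilon$-approximation of a sampler in $\mathcal C(\Delta,b)$ satisfies*
$$
t_{\rm mix}\le C\exp\big(C\epsilon^{2+\delta}n\big)\log n .
$$
*Moreover, there is a potential $\psi$ with $\|\psi\|_2\le C\epsilon^{3/4}$ and $D_2(\pi_\epsilon\|\pi^\psi)\le C\epsilon^{2+\delta}n$.*

*For approximations that need not be local, these conclusions hold with $\delta=0$ and $\psi=0$.*

The proof occupies Appendices A.2 and A.3. Local errors of size $n^{-1/(2+\delta)}$ therefore preserve $O(\log n)$ mixing. At that size, $\pi_\epsilon$ and $\pi$ can already be asymptotically singular, as independent biased coins show.

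### 3.4 Sharpness

Suppose that $\pi$ is uniform. Reversibility then says that $c_i$ does not depend on $x_i$. The chain is a Gibbs sampler that selects bit $i$ at rate $2c_i(x)$ and replaces it by a fair coin. Using the conditionals of $\pi^U$ for the bits in a set $I$ corresponds to the errors
$$
e_i=\mathbf 1_{\{i\in I\}}\tanh\big(\tfrac12\nabla_iU\big).\tag{3.1}
$$

**Theorem 3.5 (Exponential slowdown from local errors).** *For every $\eta>0$ there are $\Delta,b,c>0$ with the following properties, for all $n\ge2$ and $0<\epsilon\le1/2$.*

*(i) There are a sampler in $\mathcal C(\Delta,b)$ with uniform target, a potential with $\|U\|_2\le\epsilon$, and a set $I$, such that (3.1) is a local $\epsilon$-approximation with*
$$
t_{\rm mix}\ge c\exp\big(c\,\epsilon^{2+\eta}n\big).
$$

*(ii) If $\epsilon^{2+\eta}n\ge1/c$, there is also an example of this form in which the marginals of $\pi_\epsilon$ and $\pi$ on some set of at most $\Delta$ bits differ by at least $c$ in total variation.*

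Appendix B gives the construction.

**Remark 3.6.** For every $a<1/2$, there is thus a fixed class $\mathcal C(\Delta,b)$ in which local errors of size $n^{-a}$ can cause stretched exponential mixing times. Together with Theorem 3.4, this identifies $1/2$ as the critical exponent.

The slowdown is caused by inconsistency between the updates. With $I=[n]$, the same chain is $\pi^U$-reversible, and it mixes in time $O(\log n)$ by Theorem 3.3(ii) and Proposition A.2.

## 4 Applications to Markov Chain Monte Carlo

### 4.1 Noisy Metropolis–Hastings

**Corollary 4.1.** *Consider a sampler in $\mathcal C(\Delta,b)$ with $c_i(x)=1\wedge\pi(x^i)/\pi(x)$. At each proposal, replace $\log(\pi(x^i)/\pi(x))$ by a fresh estimate whose law depends only on $x_{N_i}$ and whose mean absolute error is at most $R\le b/2$. Then $t_{\rm mix}\le C\exp(CR^{2+\delta}n)\log n$.*

*Proof.* The map $t\mapsto1\wedge e^t$ is 1-Lipschitz, so Theorem 3.4 applies with $\epsilon=R/b$. ∎

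Suppose that an estimate based on $N$ auxiliary samples has $R=O(N^{-1/2})$. Then $N$ of order $n^{2/(2+\delta)}=o(n)$ preserves rapid mixing. With the same error estimate, the criterion of [19] asks for $N$ of order $n^2$.

### 4.2 Fixed Approximations of the Factors

**Corollary 4.2.** *Let $\pi$ have density proportional to $\prod_a\phi_a$ on any product space. Suppose that each factor involves at most $r$ coordinates, and each coordinate at most $r'$ factors. Obtain $\hat\pi$ by replacing each $\phi_a$ by $\phi_ae^{U_a}$, where $U_a$ involves the same coordinates and $|U_a|\le\theta$. If $2rr'\theta<\gamma(\pi)$, the random-scan Gibbs sampler for $\hat\pi$ is $L_2(\hat\pi)$-geometrically ergodic with factor $1-(\gamma(\pi)-2rr'\theta)/n$.*

*Proof.* We have $\|U\|_1\le2rr'\theta$, so Theorem 3.3(i) applies. ∎

### 4.3 Inconsistent Conditionals with a Uniform Scan

The selection rates in Theorem 3.5 depend on neighbouring bits. If the target may have hard constraints, the same separation occurs for the ordinary Gibbs sampler, which updates every coordinate at rate one.

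**Theorem 4.3 (Slowdown of the ordinary Gibbs sampler).** *For every $\eta>0$ there is $c>0$ such that the following holds for all $n\ge2$ and $0<\epsilon\le1/2$. There is a target $\pi$ on at most $n/c$ coordinates, each with at most $81$ values, which is uniform on the solutions of a system of constraints whose factor graph has degrees at most $1/c$, such that:*

*(i) the ordinary Gibbs sampler for $\pi^W$ has spectral gap at least $c$ whenever $\|W\|_1\le c$;*

*(ii) for some $U$ with $\|U\|_1\le\epsilon$, using the conditionals of $\pi^U$ on a suitable set of coordinates and those of $\pi$ elsewhere gives $t_{\rm mix}\ge c\exp(c\epsilon^{2+\eta}n)$.*

Appendix C contains the proof. We do not know whether the slowdown can occur for a sampler in a fixed class $\mathcal C(\Delta,b)$ that is itself an ordinary Gibbs sampler.

## Appendix A Proofs of the Upper Bounds

We use Hoeffding's inequality, the bounded differences inequality, Herbst's argument, and the entropy inequality
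$$
\nu(Ff)\le\operatorname{Ent}_\nu f+\nu(f)\log\nu(e^F)\qquad(f\ge0).\tag{A.1}
$$
All are in [3]. Basic facts about log-Sobolev constants on finite spaces are in [11].

### A.1 Proof of Theorem 3.3

With infima over functions $g$ of $x_S$,
$$
\mathcal V_S^\mu(f)=\inf_g\mu\big((f-g)^2\big),\qquad
\mathcal H_S^\mu(f)=\inf_{g>0}\mu\big(f\log(f/g)-f+g\big).
$$
Both are therefore homogeneous, increasing and superadditive in $\mu$. In particular, $\gamma$ and $\alpha$ ignore normalization, and they change by a factor of at most $e^{2t}$ under a density lying in $[e^{-t},e^t]$.

**Lemma A.1.** *Let $g_a$ be bounded functions of $x_{S\cup S_a}$, let $\omega_a\ge0$, and put $w=\max_i\sum_{a:\,i\in S_a}|S_a|\omega_a$. Then*
$$
\gamma(\mu)\,\mathcal V_S^\mu\Big(\sum_a\omega_ag_a\Big)\le w\sum_a\omega_a\,\mu(g_a^2).
$$

*Proof.* Let $i\notin S$. The terms with $i\notin S_a$ are functions of $x_{-i}$. By Cauchy–Schwarz,
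$$
\mathcal V^\mu_{-i}\Big(\sum_a\omega_ag_a\Big)
\le\mu\Big[\Big(\sum_{a:\,i\in S_a}\omega_ag_a\Big)^2\Big]
\le w\sum_{a:\,i\in S_a}\frac{\omega_a}{|S_a|}\mu(g_a^2).
$$
Now sum over $i\notin S$. ∎

Add constants so that $0\le U_a\le\omega_a:=\operatorname{osc}(U_a)$. We pass from $\pi$ to $\pi^U$ through the probability measures $\mu_j\propto(1+U/N)^j\pi$, for $0\le j\le N$.

*Proof of (i).* Let $\mu$ be a probability measure with $\gamma=\gamma(\mu)>0$, and let $\mu'=(1+U/N)\mu$. Fix $S$ and $f$, and write $\mathcal D^\mu=\sum_{i\notin S}\mathcal V^\mu_{-i}(f)$. Subtracting a function of $x_S$, we may assume that $\mu(f\mid x_S)=0$. With $f_a=\mu(f\mid x_{S\cup S_a})$,
$$
\mathcal V_S^{\mu'}(f)\le\mu'(f^2)
=\mu(f^2)+\frac1N\sum_a\Big[\mathcal V_{S\cup S_a}^{U_a\mu}(f)+\mu(U_af_a^2)\Big].\tag{A.2}
$$
Applying Definition 3.1 to $\sqrt{U_a}f$ and the set $S\cup S_a$ gives $\gamma\mathcal V_{S\cup S_a}^{U_a\mu}(f)\le\mathcal D^{U_a\mu}$.

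Next put $F=\sum_a\omega_af_a$ and $\Sigma=\sum_a\omega_a\mu(f_a^2)=\mu(fF)$. Since $\mu(F\mid x_S)=0$, Lemma A.1 gives
$$
\Sigma^2\le\mu(f^2)\mu(F^2)\le\mu(f^2)\,\|U\|_1\Sigma/\gamma .
$$
Thus $\sum_a\mu(U_af_a^2)\le\Sigma\le\Lambda\mu(f^2)$, where $\Lambda=\|U\|_1/\gamma$. Substituting in (A.2) and using superadditivity,
$$
\gamma\mathcal V_S^{\mu'}(f)\le\Big(1+\frac\Lambda N\Big)\mathcal D^\mu+\frac1N\sum_a\mathcal D^{U_a\mu}
\le\Big(1+\frac\Lambda N\Big)\mathcal D^{\mu'}.\tag{A.3}
$$
Hence $\gamma(\mu')\ge\gamma(\mu)-\|U\|_1/N$, which also holds trivially when $\gamma(\mu)=0$. Iterating gives $\gamma(\mu_j)\ge\gamma(\pi)-\|U\|_1$ for all $j\le N$.

Since $(1+U/N)^N\to e^U$ uniformly, we obtain $\gamma(\pi^U)\ge\gamma(\pi)-\|U\|_1$. Applying this to $\pi^U$ and $-U$ gives the reverse inequality. ∎

*Proof of (ii).* Write $\gamma=\gamma(\pi)$, and assume $\|U\|_2>0$. Let $\mu$ be $\mu_j$ conditioned on the values of some coordinates. Then $\alpha(\mu)\ge\alpha(\mu_j)$ and $\gamma(\mu)\ge\gamma/2$. Changing one coordinate changes $j\log(1+U/N)$ by at most $\|U\|_1\le1/2$. So the free coordinates have conditional probabilities at least $b/e$.

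Let $f\ge0$ satisfy $\mu(f)=1$. Put $f_a=\mu(f\mid x_{S_a})$ and $\Phi(u)=u\log u-u+1$. The analogue of (A.2) is
$$
\mathcal H_\emptyset^{\mu'}(f)\le\operatorname{Ent}_\mu f+\frac1N\sum_a\Big[\mathcal H_{S_a}^{U_a\mu}(f)+\mu\big(U_a\Phi(f_a)\big)\Big].
$$
It suffices to prove
$$
\sum_a\omega_a\,\mu\big(\Phi(f_a)\big)\le\Lambda\operatorname{Ent}_\mu f,
\qquad \Lambda=64\log(e/b)\|U\|_2/\gamma .\tag{A.4}
$$
Indeed, the argument of (A.3) then gives $\alpha(\mu_{j+1})\ge\alpha(\mu_j)/(1+\Lambda/N)$, and we can iterate and let $N\to\infty$.

If $M\ge e$ and $0\le u\le M$, then
$$
\Phi(u)\le4\log M\,\frac{(u-1)^2}{u+1}.
$$
For $u\le3$, this follows from $\Phi(u)\le(u-1)^2$. For $u\ge3$, it follows from $\Phi(u)\le u\log M$ and $(u-1)^2/(u+1)\ge u/3$.

Define
$$
g_a=\frac{f_a-1}{f_a+1},\qquad F=\sum_a|S_a|\omega_ag_a,\qquad Q=\sum_a|S_a|\omega_ag_a^2,
$$
and
$$
\Sigma=\mu\big((f-1)F\big)=\sum_a|S_a|\omega_a\,\mu\Big(\frac{(f_a-1)^2}{f_a+1}\Big)\ge\mu(Q).
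$$
Since $f_a\le(e/b)^{|S_a|}$, the left side of (A.4) is at most $4\log(e/b)\Sigma$.

Let $t=\gamma/(8\|U\|_2)$. As $|g_a|\le1$, we have $\|F\|_1\le2\|U\|_2$. Part (i) therefore gives $\gamma(\mu^{rF})\ge\gamma/4$ for $0\le r\le t$. By Lemma A.1, both $F$ and $Q$ have variance at most $\mu^{rF}(Q)/(2t)$ under $\mu^{rF}$. Their covariance is $\frac d{dr}\mu^{rF}(Q)$, so $\mu^{rF}(Q)\le e^{1/2}\mu(Q)\le2\Sigma$. Consequently,
$$
\log\mu\big(e^{t(F-\mu F)}\big)=\int_0^t(t-r)\operatorname{Var}_{\mu^{rF}}(F)\,dr\le t\Sigma/2 .
$$
By (A.1), $t\Sigma\le\operatorname{Ent}_\mu f+t\Sigma/2$. Thus $\Sigma\le16\|U\|_2\operatorname{Ent}_\mu f/\gamma$, which proves (A.4). ∎

### A.2 Mixing from an Almost Stationary Measure

**Proposition A.2.** *Let $\mathcal L$ be a Markov generator on a finite set, with rates $\kappa(x,y)$. Let $\nu$ be a probability measure with minimum mass $\nu_*>0$. Let*
$$
\mathcal E(g)=\tfrac12\sum_{x\ne y}w(x,y)(g(y)-g(x))^2,
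$$
*where $w$ is symmetric and $0\le w(x,y)\le\nu(x)\kappa(x,y)$. Suppose that $\rho>0$ and $K\ge0$ satisfy, for all $g$ and $0<r\le1$,*
$$
\rho\operatorname{Ent}_\nu(g^2)\le\mathcal E(g),\qquad
\nu\big(\mathcal L(g^2)\big)\le r^{-1}\mathcal E(g)+r\rho K\,\nu(g^2).\tag{A.5}
$$
*Then the law $\mu_t$ of the chain satisfies $D_2(\mu_t\|\nu)\le e^{-\rho t}D_2(\mu_0\|\nu)+K$, and*
$$
t_{\rm mix}\le22\,e^{3K}\,T,\qquad T=\rho^{-1}\big(1+\log^+\log(1/\nu_*)\big).
$$

*Proof.* Let $f=f_t=d\mu_t/d\nu$. The first inequality in (A.5) implies irreducibility, so $f_t>0$ for $t>0$. Taking $r=1$,
$$
\frac d{dt}\nu(f^2)=\nu\big(\mathcal L(f^2)\big)-\sum_{x\ne y}\nu(x)\kappa(x,y)(f(y)-f(x))^2
\le\rho K\nu(f^2)-\rho\operatorname{Ent}_\nu(f^2).
$$
Since $\nu(f)=1$, Jensen's inequality gives $\operatorname{Ent}_\nu(f^2)\ge\nu(f^2)\log\nu(f^2)$. This proves the bound on $D_2$.

At time $T_0=T-1/(2\rho)$, we therefore have $\log\nu(f^2)\le1+K$ from every initial state. Write $\|f\|_{(p)}=\nu(f^p)^{1/p}$. Hölder's inequality gives $\|f\|_{(1/2)}\ge1/\nu(f^2)$, so $\log\|f_{T_0}\|_{(1/2)}\ge-1-K$.

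For fixed $0<p\le1/2$, set $h(u,v)=puv^{p-1}+(1-p)v^p-u^p$. This is nonnegative by concavity. By Cauchy–Schwarz,
$$
h(u,v)+h(v,u)=p(1-p)\int_u^v ds\int_u^v s^{p-2}\,ds\ge\frac{4(1-p)}p\,(u^{p/2}-v^{p/2})^2 .
$$
Using (A.5) with $r=p$ and $g=f^{p/2}$, we obtain
$$
\begin{aligned}
\frac d{dt}\nu(f^p)&=\sum_{x\ne y}\nu(x)\kappa(x,y)h(f(x),f(y))-(1-p)\,\nu\big(\mathcal L(f^p)\big)\\
&\ge\frac{3(1-p)}p\,\mathcal E(f^{p/2})-p\rho K\nu(f^p)\\
&\ge\frac\rho p\operatorname{Ent}_\nu(f^p)-p\rho K\nu(f^p).
\end{aligned}
$$
Also $\partial_p\log\|f\|_{(p)}=\operatorname{Ent}_\nu(f^p)/(p^2\nu(f^p))$. Along $p(t)=\rho(T-t)$, for $T_0\le t<T$, it follows that $\frac d{dt}\log\|f_t\|_{(p(t))}\ge-\rho K$. Letting $t\uparrow T$ gives $\nu(\log f_T)\ge-1-3K/2$.

Finally, let $f,f'$ be the densities at time $T$ from two initial states. Since $f\wedge f'\ge ff'/(f+f')$, Jensen's inequality gives
$$
\log\nu(f\wedge f')\ge\nu(\log f)+\nu(\log f')-\log2\ge-2-3K-\log2 .
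$$
The two chains can thus be coupled in time $T$ with probability at least $e^{-2-3K}/2$. Repeating this $\lceil2e^{2+3K}\log4\rceil\le22e^{3K}$ times proves the claim. ∎

To check (A.5), we use the function
$$
V(x)=\sum_{y\ne x}\Big[\frac{\nu(y)}{\nu(x)}\kappa(y,x)-\kappa(x,y)\Big].\tag{A.6}
$$
It satisfies $\nu(V)=0$ and $\nu(\mathcal L(g^2))=\nu(Vg^2)$. Given the first inequality in (A.5), the entropy inequality yields, for $\lambda>0$,
$$
\nu(Vg^2)\le\frac{\mathcal E(g)}{\lambda\rho}+\frac{\log\nu(e^{\lambda V})}\lambda\,\nu(g^2).\tag{A.7}
$$

### A.3 Proof of Theorem 3.4

Constants here depend only on $\Delta$ and $b$. Put $\Gamma g=\sum_i(\nabla_ig)^2$. For every probability measure $\mu$,
$$
\gamma(\mu)\operatorname{Var}_\mu g\le\mu(\Gamma g).\tag{A.8}
$$

Suppose that $\alpha(\nu)$ and all one-coordinate conditional probabilities of $\nu$ are bounded below by a constant. This holds for $\nu=\pi$, by reversibility. Take $w(x,x^i)=\frac b2\min(\nu(x),\nu(x^i))$. Then $\mathcal E(g)$ is comparable to $\nu(\Gamma g)$, and $\log(1/\nu_*)\le Cn$. The two-point log-Sobolev inequality, applied to each $\mathcal H^\nu_{-i}(g^2)$, gives the first inequality in (A.5) with a constant $\rho$. It remains to choose $\nu$ and bound $K$.

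**Step 1: arbitrary errors.** Take $\nu=\pi$. By stationarity for $L$ and Cauchy–Schwarz,
$$
\pi\big(L_\epsilon(g^2)\big)=\sum_i\pi\big(c_ie_i\nabla_i(g^2)\big)\le C\epsilon\big(n\,\pi(g^2)\,\mathcal E(g)\big)^{1/2}.
$$
Thus (A.5) holds with $K=C\epsilon^2n$, which proves the last assertion of the theorem. It also proves the other assertions when $\epsilon$ is bounded below. From now on, the errors are local and $\epsilon$ is sufficiently small.

**Step 2: the surrogate.** Let $P_t=e^{tL}$, and define
$$
V_0=\sum_iv_i,\qquad v_i(x)=c_i(x)\big(e_i(x^i)-e_i(x)\big).
$$
We claim that $P_tV_0$ is a potential with
$$
\|P_tV_0\|_2\le C\epsilon e^{C_0t}.\tag{A.9}
$$

Construct the exact chain from Poisson clocks of rate $1/b$. At a ring of clock $j$, an independent uniform mark flips bit $j$ with probability $bc_j(x)$. Explore backwards from time $t$, starting with the set $N_i$, and add $N_j$ whenever the clock of a current member $j$ rings. Call the resulting growth process $A^i_t$.

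Given the clocks and marks, $v_i(X_t)$ depends only on the initial bits in $A^i_t$. Hence
$$
P_tv_i(x)=\sum_S\mathbb E_x[v_i(X_t);A_t^i=S],
$$
where the term indexed by $S$ depends only on $x_S$ and has oscillation at most $C\epsilon\,\mathbb P(A^i_t=S)$.

Let $\phi_j(t)=\sum_i\mathbb E[|A_t^i|^2;j\in A_t^i]$. A set $A$ grows at rate at most $|A|/b$, by at most $\Delta$ points at a time. It acquires $j$ only through a neighbour of $j$. Therefore $\phi_j'\le C\sum_{l\in N_j}\phi_l$. Since $\phi_j(0)\le(\Delta+1)^3$, Gronwall's inequality proves (A.9).

Set
$$
t_0=\frac{\log(1/\epsilon)}{4C_0},\qquad u=\epsilon^{3/4},\qquad
\psi=\int_0^{t_0}P_tV_0\,dt,\qquad F=P_{t_0}V_0=V_0+L\psi .
$$
Then $\|\psi\|_2,\|F\|_2\le Cu$. By Theorem 3.3(ii), the measure $\nu=\pi^\psi$ meets the conditions at the start of this proof.

For $\nu$ and $L_\epsilon$, reversibility of $L$ turns (A.6) into $V=F+W$, where
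$$
W(x)=\sum_ic_i(x)\Big[\big(1+e_i(x^i)\big)\big(e^{\nabla_i\psi(x)}-1\big)-\nabla_i\psi(x)\Big].
$$

**Step 3: the quadratic remainder.** Each summand of $W$ is at most $Cu^2$ in absolute value. If $j\notin N_i$, flipping bit $j$ changes the $i$th summand by at most $Cu|\nabla_j\nabla_i\psi|$. Since $\sum_{i\ne j}|\nabla_j\nabla_i\psi|\le2\|\psi\|_1$, we get $|\nabla_jW|\le Cu^2$. Herbst's argument gives, for $\lambda\ge0$,
$$
\log\nu\big(e^{\lambda(W-\nu W)}\big)\le C\lambda^2nu^4 .\tag{A.10}
$$

**Step 4: the linear remainder.** By (A.8), the spectral gap of $L$ is at least a constant $\gamma_0>0$. The Dirichlet form of $L$ is comparable to $\pi(\Gamma\,\cdot)$, so the spectral theorem gives
$$
\pi(\Gamma F)\le Ce^{-2\gamma_0t_0}\pi(\Gamma V_0)\le Cn\epsilon^{2+\gamma_0/(2C_0)} .
$$

Let $0\le\lambda\le2/\rho$ and $H=\psi+\lambda F$. Then $\|H\|_1\le Cu\le b/2$, so Theorem 3.3(i) gives $\gamma(\pi^{rH})\ge b/2$ for $0\le r\le1$. As in Step 3, $|\nabla_j\Gamma F|\le Cu^2$, and clearly $|\nabla_jH|\le Cu$. By (A.8),
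$$
\Big|\frac d{dr}\pi^{rH}(\Gamma F)\Big|=\big|\operatorname{Cov}_{\pi^{rH}}(\Gamma F,H)\big|\le Cnu^3 .
$$
With $\delta=\min\{1/4,\gamma_0/(2C_0)\}$, another use of (A.8) gives $\operatorname{Var}_{\pi^H}F\le Cn\epsilon^{2+\delta}$. This variance is the second derivative of $\lambda\mapsto\log\nu(e^{\lambda F})$. Therefore
$$
\log\nu\big(e^{\lambda(F-\nu F)}\big)\le C\lambda^2n\epsilon^{2+\delta}\qquad(0\le\lambda\le2/\rho).\tag{A.11}
$$

Since $\nu(V)=0$, Cauchy–Schwarz combines (A.10) and (A.11) into $\log\nu(e^{\lambda V})\le C\lambda^2n\epsilon^{2+\delta}$ for $0\le\lambda\le1/\rho$. Taking $\lambda=r/\rho$ in (A.7) verifies (A.5) with $K=C\epsilon^{2+\delta}n$. Proposition A.2 gives the mixing bound and, as $t\to\infty$, the bound on $D_2(\pi_\epsilon\|\pi^\psi)$. ∎

## Appendix B Proof of Theorem 3.5

We first build a chain with a larger alphabet on a forest. Each tree turns a bias of order $\epsilon$ at its leaves into a constant bias at its root. An extra reversible move at the roots then creates two long-lived states. Finally, we encode the chain in bits.

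### B.1 A Reversible Amplifier

Let $q\ge4$ be a power of two, and set
$$
A=\{\pm1,\pm3,\dots,\pm(q-1)\},\qquad G=\frac{q+1}2,\qquad k=8G^2+2 .
$$
Fix $q$ so large that $k\le\min\{G^{2+\eta},G^4/2\}$.

**Lemma B.1.** *Let $\ell(a,a')=a+Ga'$. There is a generator $\mathsf K$ on $A^2$, with symmetric rational off-diagonal rates all at least $q^{-2}$, such that*
$$
\mathsf K\ell(a,a')=-(k-1)a+Ga'.
$$

*Proof.* The function $\ell$ is injective. Indeed, a coincidence would give $a_1-a_2=(q+1)j$ with $j$ a nonzero integer. Parity forces $|j|\ge2$, whereas $|a_1-a_2|\le2q-2$.

Put $\phi(a,a')=a-a'/(4G)$, which sums to zero over $A^2$. We claim that $\sum_{\ell>t}\phi\ge0$ for every $t$.

- If $t>Gq$, then $a>G$ throughout $\{\ell>t\}$, so $\phi>0$ there.
- If $t<-Gq$, then likewise $\phi<0$ on the complement of $\{\ell>t\}$.
- If $|t|\le Gq$, choose $a_0'\in A$ with $|t-Ga_0'|\le G$. The row $a'=a_0'$ contributes at least $\sum_{a>G}a=3q^2/16$ to $\sum_{\ell>t}a$. Every other row contributes a nonnegative amount. On the other hand, $\sum_{\ell>t}a'/(4G)\le q^3/(16G)\le q^2/8$.

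List $A^2$ as $z_1,\dots,z_{q^2}$ in increasing order of $\ell$, and let $J_r=\sum_{j>r}\phi(z_j)\ge0$. Let $\mathsf K_0$ jump in both directions between $z_r$ and $z_{r+1}$ at rate $J_r/(\ell(z_{r+1})-\ell(z_r))$. Since $J_0=J_{q^2}=0$,
$$
\mathsf K_0\ell(z_r)=J_r-J_{r-1}=-\phi(z_r).
$$
Let $\Pi$ be uniform averaging on $A^2$, and take $\mathsf K=8G^2\mathsf K_0+\Pi-\mathrm{Id}$. Then $\mathsf K\ell=-8G^2\phi-\ell$, as required. ∎

### B.2 The Chain

We use constants $0<\theta\le1/(2kq)$, an integer $B$, and $\xi>0$. They will be fixed in that order, depending only on $q$.

Take $m$ complete $k$-ary trees of height $h\ge1$, with a value $\sigma_v\in A$ at each node. Define
$$
\theta_v=\theta G^{-\operatorname{depth}(v)},\qquad
\nu(\sigma)\propto\exp\Big(\sum_v\theta_v\sigma_v\Big),\qquad
\beta=k\theta G^{-h}.
$$
Let $y$ be the mean of a root value under $\nu$. It depends only on $q$ and $\theta$, and $y\ge\tanh\theta\ge\theta/2$. Let $Y(\sigma)$ be the average of the $m$ root values.

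By [12], for each even $D\ge4$ and all large $m$, there is a simple $D$-regular graph on the roots whose averaging operator has norm at most $3/\sqrt D$ on vectors of mean zero. Let $\bar\sigma_v$ be the average over the neighbours of the root $v$ in this graph. Then $\sum_v(\bar\sigma_v-Y)^2\le9q^2m/D$. Fix an even $D\ge144q^2/(\xi y^2)$. For every $\sigma$,
$$
\#\{\text{roots }v:|\bar\sigma_v-Y|\ge y/4\}\le\xi m.\tag{B.1}
$$

The exact chain has three types of move.

1. For each node $v$ with parent $v'$, the pair $(\sigma_v,\sigma_{v'})$ moves according to $\mathsf K$.
2. Each non-root node jumps to each other value at rate $1/q$. Each root does so at rate $k/q$.
3. Each root with $\bar\sigma_v<y/2$ jumps to each other value at an additional rate $B/q$.

All these rates are symmetric. The approximate chain differs only in moves of type 2 at the leaves. There the rate from $a$ to $a'$ is multiplied by $1+\tanh(\beta(a'-a)/2)$, which is at least $1/2$. Let $\mathcal L$ be its generator, and let $\mathcal L_0$ be the part consisting of types 1 and 2.

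### B.3 The Measure $\nu$ Is Almost Stationary

In this subsection, $C$ and $C_1$ depend only on $q$.

Take $w(\sigma,\sigma')=\min(\nu(\sigma),\nu(\sigma'))/(2q)$ when $\sigma,\sigma'$ differ at exactly one node, and $w=0$ otherwise. The measure $\nu$ is a product with marginals within a factor $e$ of uniform. By tensorization, the first inequality in (A.5) holds with $\rho=\rho(q)>0$.

Consider (A.6) for $\nu$ and $\mathcal L_0$. Expand the contribution of each edge and node to first order in $\theta$. By Lemma B.1, the linear terms are as follows.

| Move | Linear term |
|---|---|
| Type 1, child $v$ and parent $v'$ | $-(k-1)\theta_v\sigma_v+\theta_{v'}\sigma_{v'}$ |
| Type 2, root $v$ | $-k\theta_v\sigma_v$ |
| Type 2, interior node $v$ | $-\theta_v\sigma_v$ |
| Type 2, leaf $v$ | $(\beta-\theta_v)\sigma_v=(k-1)\theta_v\sigma_v$ |

In each row, the remainder is at most $C\theta_v^2$ in absolute value and depends only on the nodes involved.

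The linear terms cancel exactly. The coefficient of $\theta_v\sigma_v$ is $k-k$ at a root, $k-1-(k-1)$ at an interior node, and $(k-1)-(k-1)$ at a leaf. Changing $\sigma_v$ therefore changes $V$ by at most $C\theta_v^2$. Since $k\le G^4/2$, we have $\sum_v\theta_v^4\le2m\theta^4$. The bounded differences inequality gives
$$
\log\nu(e^{\lambda V})\le C\lambda^2m\theta^4,
$$
uniformly in the height $h$. By (A.7) with $\lambda=2r/\rho$,
$$
\nu\big(\mathcal L_0(g^2)\big)\le\frac{\mathcal E(g)}{2r}+Crm\theta^4\nu(g^2).\tag{B.2}
$$

Let $\mathcal L_1$ consist of those type 3 moves for which $Y\ge3y/4$ both before and after the move. Its rates $\kappa_1$ are symmetric. By (B.1), their total out of any state is at most $B\xi m$. Write $g=g(\sigma)$ and $g'=g(\sigma')$ in the following sums. Then
$$
\begin{aligned}
\nu\big(\mathcal L_1(g^2)\big)
&\le\Big(\sum\nu(\sigma)\kappa_1(\sigma,\sigma')(g'-g)^2\Big)^{1/2}\Big(\sum\nu(\sigma)\kappa_1(\sigma,\sigma')(g'+g)^2\Big)^{1/2}\\
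&\le\big(CB\,\mathcal E(g)\big)^{1/2}\big(CB\xi m\,\nu(g^2)\big)^{1/2}\\
&\le\frac{\mathcal E(g)}{2r}+CrB^2\xi m\,\nu(g^2).
\end{aligned}
$$
By Proposition A.2, the chain with generator $\mathcal L_0+\mathcal L_1$, started from $\nu$, has laws $\hat\mu_t$ satisfying
$$
D_2(\hat\mu_t\|\nu)\le C_1m(\theta^4+B^2\xi)\qquad\text{for all }t\ge0.\tag{B.3}
$$

### B.4 Two Long-Lived States

Let $Z=mY$. There is $C_2=C_2(q)$ with $\mathcal L_0Z\le C_2m$. Choose the constants as follows.

- Take $\theta$ so small that $C_1\theta^4\le y^2/(512q^2)$. This is possible because $y\ge\theta/2$.
- Take an integer $B\ge8(C_2+2)/y$.
- Take $\xi$ so small that $B\xi q\le1$ and $C_1B^2\xi\le y^2/(512q^2)$.

Each jump changes $Z$ by at most $2q$. The jumps that change $Z$ have total rate at most $C_3m$, with $C_3$ independent of $m$ and $h$.

**The biased state.** Hoeffding's inequality gives $\nu(Y<7y/8)\le\exp(-my^2/(128q^2))$. By (B.3) and Cauchy–Schwarz,
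$$
\hat\mu_t(Y<7y/8)\le\exp\big(-my^2/(512q^2)\big)\qquad\text{for all }t\ge0 .
$$
Start the chains with generators $\mathcal L$ and $\mathcal L_0+\mathcal L_1$ from $\nu$. They can be coupled to agree until the first of them has $Y<3y/4$. If $m\ge16q/y$, that set can be entered only from $\{Y<7y/8\}$. Bounding the expected number of such entrances gives
$$
\mathbb P_\nu\big(Y<3y/4\text{ at some time in }[0,t]\big)\le(1+C_3mt)\,e^{-my^2/(512q^2)}.\tag{B.4}
$$

**The unbiased state.** Suppose that $y/8\le Y\le y/4$. By (B.1), type 3 moves are active at all but $\xi m$ roots. An active root $v$ contributes drift $-B\sigma_v$ to $Z$. Hence
$$
\mathcal LZ\le m(C_2-By/8+B\xi q)\le-m .
$$
Fix $s=\min\{1/(2q),1/(4q^2C_3)\}$. Since $e^z\le1+z+z^2$ for $|z|\le1$, we have $\mathcal Le^{sZ}\le0$ on $\{y/8\le Y\le y/4\}$. On $\{Y<y/8\}$, we have $\mathcal Le^{sZ}\le2C_3me^{smy/8}$. Starting from any state with $Y\le0$, Dynkin's formula gives
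$$
\mathbb P\big(Y>y/4\text{ at some time in }[0,t]\big)\le(1+2C_3mt)\,e^{-smy/8}.\tag{B.5}
$$

There are $c_1>0$ and $m_0$, independent of $h$, such that both (B.4) and (B.5) are at most $1/8$ when $t=e^{c_1m}$ and $m\ge m_0$. The two laws at that time are at total variation distance at least $3/4$. Thus
$$
t_{\rm mix}\ge e^{c_1m}\qquad(m\ge m_0).\tag{B.6}
$$

### B.5 Encoding in Bits

Identify the set $A$ with the group $\mathbb Z_2^{\log_2q}$. Give each node one bit for each nonzero translation of its value. Give each tree edge one bit for each nonzero translation of the pair of values at its ends. Let $\sigma(x)$ be the group sum of the translations whose bits equal one.

The map $x\mapsto\sigma(x)$ is onto, and flipping a bit applies its translation to $\sigma(x)$. Let $c_i(x)$ be the exact rate of that move, using type 1 for edge bits and the sum of types 2 and 3 for node bits.

The rates are symmetric, so $c_i(x^i)=c_i(x)$ and the uniform distribution is reversible. They are bounded above and below by positive constants. Each depends on boundedly many bits, and each bit affects boundedly many of them. The sampler therefore lies in a class $\mathcal C(\Delta,b)$ that depends only on $\eta$.

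Let $I$ be the set of node bits of the leaves, and let $U(x)=\beta\sum_{\text{leaves }v}\sigma_v(x)$. The terms of $U$ depend on disjoint sets of at most $2q^2$ bits, so $\|U\|_2\le8q^5\beta$. Choose the least $h\ge1$ for which $8q^5\beta\le\epsilon$. Then (3.1) is a local $\epsilon$-approximation, and $\sigma(X_t)$ is a Markov chain with generator $\mathcal L$. So (B.6) applies to $X_t$ as well.

*Proof of (i).* We have $G^h\le C/\epsilon$, so one tree uses at most $4q^2k^h\le C\epsilon^{-2-\eta}$ bits. Use as many trees as fit in $n$ bits, and let the remaining bits flip independently at rate $1/2$. Then $m\ge\epsilon^{2+\eta}n/C-1$, and (B.6) proves the claim if $m\ge m_0$.

Otherwise $\epsilon^{2+\eta}n$ is bounded. In that case, the ordinary Gibbs sampler with $U=0$ satisfies the claim for small enough $c$, since its mixing time is at least $\log2$. ∎

*Proof of (ii).* Use a single tree and omit type 3 moves. By (B.2) and Proposition A.2, the stationary law of $\sigma$ has $D_2$-divergence at most $C_1\theta^4$ from $\nu$. Its mean root value is therefore at least
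$$
y-q\big(e^{C_1\theta^4}-1\big)^{1/2}\ge y/2 .
$$
Under the uniform target, this mean is zero. The root value is bounded by $q$ and depends on at most $(k+1)q^2$ bits. The two marginals on those bits thus differ by at least $y/(4q)$ in total variation. Enlarging $\Delta$ if necessary completes the proof. ∎

## Appendix C Proof of Theorem 4.3

Start with the example of Theorem 3.5(i), with $\epsilon$ reduced by a constant factor. Its exact rates belong to a finite set of positive rationals that depends only on $\eta$. Rescale time so that every $2c_i(x)$ is a positive integer.

Replace bit $i$ by a *cell* $(x_i,d_i)$, where $d_i$ is an extra bit. Identify the four states of a cell with the four standard basis vectors of $\mathbb Z_3^4$.

For each $i$, pair every configuration $\omega$ of the cells in $N_i$ with the configuration $\omega'$ obtained by flipping $x_i$ and all $d_j$ with $j\in N_i$. The rate $c_i$ is the same at $\omega$ and $\omega'$. For each unordered pair, fix an order and introduce $2c_i(\omega)-1$ coordinates $z_\tau\in\mathbb Z_3$, each with the vector $v_\tau=\omega'-\omega$. Also introduce a coordinate $w_i\in\mathbb Z_3^4$. We say that all these coordinates *belong to* $i$.

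Put $\zeta=w+\sum_\tau z_\tau v_\tau$. Let $\pi$ be uniform on the pairs $(z,w)$ for which every $\zeta_i$ is a standard basis vector. These constraints have a factor graph of bounded degree, and there are $O(n)$ coordinates.

*Proof of (ii).* A Gibbs update of $w_i$ resamples cell $i$ uniformly. The configurations $\omega$ and $\omega'$ differ in every cell of $N_i$. Hence adding $v_\tau$ is allowed only at $\omega$, and subtracting it is allowed only at $\omega'$. An update of $z_\tau$ therefore exchanges $\omega$ and $\omega'$ with probability $1/2$, and does nothing at any other configuration. It follows that $x_i$ flips at rate
$$
\tfrac12+\tfrac12\big(2c_i(x)-1\big)=c_i(x).
$$

View $U$ as a potential in $(z,w)$, reading forbidden values of a cell as some fixed allowed value. This increases $\|U\|_1$ by at most a constant factor. Use the conditionals of $\pi^U$ for the coordinates belonging to $I$. Their flip probabilities become $\frac12(1+\tanh(\frac12\nabla_iU))$. The bits $x$ then follow exactly the time-rescaled slow chain of Theorem 3.5. ∎

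*Proof of (i).* In the coordinates $(z,\zeta)$, the measure $\pi$ is a product, and $W$ is a potential of norm at most $C\|W\|_1$. For small $\|W\|_1$, Theorem 3.3(i) shows that the Gibbs sampler for $\pi^W$ in these coordinates has gap at least $1/2$.

We compare it with the Gibbs sampler in the coordinates $(z,w)$. A change of $\zeta_i$ alone is a change of $w_i$ alone. To change $z_\tau$ by $+1$ or $-1$ with $\zeta$ fixed, set the relevant cells to $\omega$ or $\omega'$ respectively, move $z_\tau$, and restore the cells.

These paths have bounded length, and each transition lies on boundedly many of them. Along each path, $\pi^W$ varies by a bounded factor and the transition rates are bounded below. The path comparison theorem [10] now shows that the gap in the coordinates $(z,w)$ is at least a positive constant. ∎
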